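\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\newcommand{\Avp}{\Av^{+}}
\newcommand{\Avn}{\Av^{(n)}}
\newcommand{\core}[1]{\mathrm{#1}}
\newcommand{\gf}[1]{\mathbf{#1}}

\title{Enumeration of Permutation Classes and\\
Quadrants of the Staircase Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bean, Nadeau and Ulfarsson enumerated eight families of permutation classes
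through bijections with weighted independent sets of graphs on the staircase
grid. We give a short common proof of the eight bijections and of the
resulting generating functions. We regard a cell of the grid as an interval of
left-to-right minima, and prove one lemma that confines occurrences of the
basis patterns to the quadrant northeast of a single minimum. This lemma
replaces all the mesh pattern arguments of the original proofs. The families
include $\Av(2314,3124)$, $\Av(2413,3142)$, $\Av(2413,3124)$,
$\Av(2413,2134)$ and $\Av(2314,2143)$.
\end{abstract}

\section{Introduction}

We identify a permutation $\sigma$ with its set of points $(i,\sigma(i))$. An
\emph{occurrence} of a pattern $\pi$ is a set of points of $\sigma$ in the same
relative order as those of $\pi$, and $\sigma$ \emph{avoids} $\pi$ if there is
none. A \emph{left-to-right minimum}, or just a \emph{minimum}, is a point with
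no point to its southwest. For a set of patterns $P$, we write $\Av(P)$ for the
class of permutations avoiding all of them, $\Avp(P)$ for its non-empty members,
and $\Avn(P)$ for its members with $n$ minima. The \emph{generating function}
of a set of permutations is the sum of $x^{|\sigma|}$ over the set.

The \emph{sum} $\alpha\oplus\beta$ places $\beta$ northeast of $\alpha$, and the
\emph{skew-sum} $\alpha\ominus\beta$ places it southeast. A permutation is
\emph{sum-indecomposable} (resp.\ \emph{skew-indecomposable}) if it is not a sum
(resp.\ skew-sum) of two non-empty permutations. We put $\pi^\times=\alpha$ if
$\pi=\alpha\oplus1$, and $\pi^\times=\pi$ otherwise. Throughout, $P$ is a set of
non-empty permutations, and $1\oplus P$ and $P^\times$ are formed elementwise.

\citet{BTU} introduced the staircase encoding, and used it to describe
$\Av(123)$ and $\Av(132)$ by independent sets of graphs called cores. The main
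result of \citet{BNU} extends this description to the classes
$\Av(T,1\oplus P)$, for the eight sets $T$ in Table~\ref{tab:overview} and
suitable $P$. For each $T$ it consists of a bijection with weighted independent
sets and a formula for the generating function. Individual classes in these
families had been counted by \citet{West}, \citet{Kremer}, \citet{AS},
\citet{Le} and \citet{AAV}, among others, and \citet{GLW} recently gave new
proofs for four classes counted by the Schr\"oder numbers. We know of no other
proof of the general statements.

The hard direction in the original proofs is that the permutation built from an
independent set avoids $T$. It is handled family by family, by turning a
supposed occurrence into occurrences of mesh patterns with the Shading Lemma and
then excluding these. We prove it once, by looking at the leftmost point and the
lowest point of the occurrence. If some minimum is southwest of both, the
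occurrence lies in the quadrant of that minimum. If not, two or three of its
points already violate the structure. What remains is to decide when a sum or a
skew-sum avoids a pattern.

The classes, graphs, labels and bijections below are those of \citet{BNU}. So
are the easy half of Lemma~\ref{lem:quadrant} and the use of quadrants to detect
$1\oplus\pi$. We reprove everything that we use from that paper and from
\citet{BTU}.

In Section~\ref{sec:encoding} we describe the encoding in terms of intervals,
and in Section~\ref{sec:quadrants} we prove the reduction to quadrants. Six of
the families are then treated together in Section~\ref{sec:six}, and the other
two in Section~\ref{sec:two}. As an application, Section~\ref{sec:wilf} recovers
the two unbalanced Wilf-equivalences of \citet{BNU}.

\section{Encoding permutations with intervals}\label{sec:encoding}

Let $m_1,\dots,m_n$ be the minima of $\sigma$, from left to right. For a point
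$p$, let
\[
  I(p)=\{k : m_k=p \text{ or } m_k \text{ is southwest of } p\}.
\]
Since the minima decrease, this is a non-empty interval, which we write as
$[\row p,\col p]$. Its left end depends only on the height of $p$ and grows as
$p$ moves down. Its right end depends only on the position of $p$ and grows as
$p$ moves right. In particular, $I(p)\subseteq I(q)$ if $q$ is northeast of $p$.

The \emph{staircase grid} $B_n$ is the set of intervals $[i,j]$ with
$1\le i\le j\le n$. We call $[i,j]$ the \emph{cell} in row $i$ and column $j$.
It is \emph{diagonal} if $i=j$ and \emph{long} otherwise. Its points are the
non-minima $p$ with $I(p)=[i,j]$, and it is \emph{active} if it has any. The
points of a row or column are those of its cells. The \emph{staircase encoding}
$\SE(\sigma)$ is the set of active cells in $B_n$, each \emph{weighted} by the
permutation that its points form.

The \emph{quadrant} $Q_k$ is the set of points northeast of $m_k$, that is, the
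points of the cells containing $k$. For example, $4625317$ has minima $4,2,1$.
The entries $6,5,3,7$ lie in the cells $[1,1]$, $[1,2]$, $[2,2]$, $[1,3]$, and
$Q_2$ consists of $5,3,7$.

By a \emph{pair} we always mean two points in a common quadrant. A pair is
\emph{up} if it forms $12$ and \emph{down} if it forms $21$. Two distinct cells
that intersect as intervals are related in exactly one of four ways.
\begin{itemize}
  \item[$\core U$:] They are \emph{nested}: $[i,j]$ and $[k,\ell]$ with
        $i<k\le\ell<j$. All pairs between them are up.
  \item[$\core D$:] They \emph{cross}: $[i,j]$ and $[k,\ell]$ with
        $i<k\le j<\ell$. All pairs between them are down.
  \item[$\core R$:] They are in the same row.
  \item[$\core C$:] They are in the same column.
\end{itemize}
We also use a fifth relation, which overlaps with the first three.
\begin{itemize}
  \item[$\core L$:] They are in different columns and share at least two
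        elements.
\end{itemize}
A string of these letters denotes the graph, or \emph{core}, on $B_n$ in which
two cells are adjacent if one of the named relations holds.

A row or column is \emph{increasing} (resp.\ \emph{decreasing}) if all pairs
between different cells of it are up (resp.\ down).

\begin{remark}\label{rem:free}
A permutation is determined by its encoding, the vertical interleaving of the
cells in each row, and the horizontal interleaving of the cells in each column.
These data can be chosen freely. Indeed, a point placed in a cell is northeast
of some $m_k$, hence southwest of none, so the minima remain $m_1,\dots,m_n$.
\end{remark}

\section{Going from permutations to quadrants}\label{sec:quadrants}

The \emph{row patterns} are $r_u=2314$ and $r_d=2413$, and the \emph{column
patterns} are $c_u=3124$ and $c_d=3142$. From now on $T$ is one of the sets in
Table~\ref{tab:overview}, and $\Gamma$ is the core on the same line. Every $T$
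contains a row pattern.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|m{6.3cm}|l|l}
Line & $T$ & Condition on each $\pi\in P$ & $\Gamma$ & Original\\ \hline
1 & $r_u,c_u$ & $\pi$ is skew-indecomposable & $\core U$ & 4.2, 4.3\\
2 & $r_d,c_d$ & $\pi$ is sum-indecomposable & $\core D$ & 4.5, 4.6\\
3 & $r_u,c_u,r_d,c_d$ & none & $\core{UDRC}$ & 5.3, 5.4\\
4 & $r_u,c_u,c_d$ & $\pi$ is skew-indecomposable & $\core{UDC}$ & 6.1, 6.3\\
5 & $r_d,c_d,c_u$ & $\pi^\times$ is sum-indecomposable & $\core{UDC}$
  & 7.3, 7.4\\
6 & $r_d,c_u$ & the conditions of lines 4 and 5 & $\core{UD}$ & 8.1, 8.3\\
7 & $r_d,2134$ & $\pi\ne1$, and $k$ is not immediately followed by $k-1$
  & $\core{DL}$ & 9.3, 9.5\\
8 & $r_u,2143$ & $k-1$ is not immediately followed by $k$, and $\pi$ is not of
  the form $\gamma\ominus\iota$ & $\core{UL}$ & 10.3, 10.5
\end{tabular}
\caption{The eight families $\Av(T,1\oplus P)$. Here $k$ is the largest entry of
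$\pi$, $\gamma$ is any permutation, possibly empty, and $\iota$ is non-empty and
increasing. The last column gives the theorem and corollary in \citet{BNU}.}
\label{tab:overview}
\end{table}

\begin{definition}
We say that
\begin{itemize}
  \item $r_u$ (resp.\ $r_d$) \emph{forbids} the up (resp.\ down) pairs whose
        points are in different columns,
  \item $c_u$ (resp.\ $c_d$) \emph{forbids} the up (resp.\ down) pairs whose
        points are in different rows,
  \item $2134$ (resp.\ $2143$) \emph{forbids} the up (resp.\ down) pairs that
        lie in at least two quadrants.
\end{itemize}
A \emph{valley} consists of three points $p,b,q$ of one column, in this order
from left to right, with $b$ in a lower row than both $p$ and $q$. A permutation
is \emph{$T$-regular} if it has no valley and no pair forbidden by a member
of~$T$.
\end{definition}

The following lemma needs no condition on $P$.

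\begin{lemma}\label{lem:quadrant}
A permutation $\sigma$ is in $\Av(T,1\oplus P)$ if and only if it is $T$-regular
and each of its quadrants avoids $T\cup P$.
\end{lemma}

\begin{proof}
The first point of an occurrence of $1\oplus\pi$ can be replaced by a minimum,
so $\sigma$ avoids $1\oplus P$ exactly when its quadrants avoid $P$. We may
therefore take $P=\emptyset$.

Suppose that $\sigma$ avoids $T$. Then so do its quadrants. Let $p,q$ be a pair,
with $p$ on the left, and let $I(p)\cap I(q)=[i,j]$. If a pattern forbids this
pair, then in the three cases of the definition
\[
  m_j\,p\,m_{j+1}\,q,\qquad m_{i-1}\,m_i\,p\,q,\qquad m_i\,m_j\,p\,q
\]
is, respectively, an occurrence of that pattern. If $p,b,q$ is a valley, then
$m_i\,m_j\,p\,b\,q$ forms $31425$ or $31524$. The former contains
$r_u,c_u,c_d,2134$, the latter contains $r_d,c_u,c_d,2143$, and $T$ meets both
lists. Hence $\sigma$ is $T$-regular.

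Conversely, let $\sigma$ be $T$-regular. We show that any occurrence of a pattern
$\tau\in T$ lies in a quadrant. Let $a$ be its leftmost point, $b$ its lowest
point, and $p,q$ the other two from left to right. Note that $a$ is northwest
of $b$. If some $k$ is in $I(a)\cap I(b)$, then $m_k$ is neither $a$ nor $b$,
and the occurrence lies in $Q_k$. Otherwise $I(a)$ lies entirely before $I(b)$,
and we reach a contradiction.
\begin{itemize}
  \item If $\tau$ is $2134$ or $2143$, then $I(p)$ and $I(q)$ both contain
        $I(a)\cup I(b)$, so $\tau$ forbids the pair $p,q$.
  \item If $\tau$ is a row pattern, then $I(p)$ and $I(q)$ contain $I(a)$. Thus
        $p,q$ is a pair, and as $\tau$ does not forbid it, it lies in one
        column. The point $b$ is between $p$ and $q$ in position, so it is a
        point of that column. Since $\row p,\row q\le\row a<\row b$, we have a
        valley.
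  \item If $\tau$ is a column pattern, then $I(p)$ and $I(q)$ contain $I(b)$,
        and in the same way $p$ and $q$ lie in one row. The point $a$ is between
        them in height, so it is a point of that row, and
        $\col a<\col b\le\col p,\col q$. One of the pairs $a,p$ and $a,q$ is up
        and the other is down, so a row pattern in $T$ forbids one of them.
        \qedhere
\end{itemize}
\end{proof}

\section{Weighted independent sets for the row and column
patterns}\label{sec:six}

This section covers lines 1 to 6, where $T$ also contains a column pattern.

\begin{lemma}\label{lem:six}
The map $\SE$ is a bijection from the $T$-regular permutations with $n$ minima
to the independent sets of $\Gamma$ weighted by arbitrary non-empty
permutations.
\end{lemma}

\begin{proof}
No pair inside a cell is forbidden. Pairs between nested cells are forbidden
exactly when $T$ contains $r_u$ or $c_u$, and pairs between crossing cells
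exactly when it contains $r_d$ or $c_d$. In a row, $r_u$ alone requires the row
to be decreasing, $r_d$ alone requires it to be increasing, and the two together
allow at most one active cell. The same holds for columns with $c_u$ and $c_d$.
So there is no forbidden pair if and only if the active cells are independent in
$\Gamma$ and every row and column has one prescribed interleaving. There is then
no valley, since a column pattern forbids one of its pairs $p,b$ and $b,q$. Now
apply Remark~\ref{rem:free}.
\end{proof}

\begin{theorem}\label{thm:six}
Let $T$ and $P$ be as in one of lines 1 to 6. Then $\SE$ is a bijection from
$\Avn(T,1\oplus P)$ to the independent sets of $\Gamma$ weighted as follows.
\begin{itemize}
  \item In lines 1 to 4, every weight is in $\Avp(T,P)$.
  \item In lines 5 and 6, the rightmost active cell of each row has its weight
        in $\Avp(T,P)$, and the other weights are in $\Avp(312,P^\times)$.
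\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:quadrant} and~\ref{lem:six}, we need only decide when the
quadrants of a $T$-regular permutation avoid $T\cup P$.

In lines 1 and 4, all pairs between different cells are down, so a quadrant is
the skew-sum of its cells, while the members of $T\cup P$ are
skew-indecomposable. In line 2 the same holds with sums. In line 3 a quadrant
has at most one active cell. In these four lines, therefore, the quadrants avoid
$T\cup P$ exactly when the cells do.

In lines 5 and 6, any two active cells of a quadrant share a row or a column, so
all of them lie in one row or all in one column. Several in one column can occur
only in line 6, where they form a skew-sum and the members of $T\cup P$ are
skew-indecomposable. As row $i$ lies in $Q_i$, the quadrants avoid $T\cup P$
exactly when the rows do.

A non-empty row is the sum $w_1\oplus\dots\oplus w_r$ of its weights. For
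$\pi\in T\cup P$, the pattern $\pi^\times$ is sum-indecomposable, so it can occur
only inside one summand. Hence the row contains $\pi$ if and only if $w_r$
contains $\pi$ or an earlier summand contains $\pi^\times$. Finally,
$\Av(T^\times)=\Av(312)$, because $c_u^\times=312$ is contained in $r_d$ and
$c_d$.
\end{proof}

In generating functions of independent sets, $x$ marks the size $n$ of the grid.
The series $\gf F$ below was found by \citet{BTU}, who related it to the
non-crossing graphs counted by \citet{FN}. To pass from $\core D$ to $\core U$ we
use the standard exchange of a stack for a queue, which here is essentially the
bijection of \citet{SS}.

\begin{proposition}\label{prop:six}
With $y$ marking cells, the independent sets of $\core U$ and of $\core D$ have
the same generating function $\gf F(x,y)$, and
\[
  \gf F=1+x(1+y)\gf F+y(\gf F-1)^2 .
\]
With $z$ marking the cells that are rightmost in their row and $y$ the others,
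the generating functions $\gf W(x,y,z)$, $\gf G(x,y,z)$ and $\gf Y(x,z)$ for
$\core{UD}$, $\core{UDC}$ and $\core{UDRC}$ equal $1/(1-x-K)$, where $K$ is,
respectively,
\[
  \frac{xz(1-x+xyz)}{(1-x-xy)(1-x-xz)},\qquad
  \frac{xz}{1-x-xy},\qquad \frac{xz}{1-x}.
\]
\end{proposition}

\begin{proof}
If no two cells of a set cross, its maximal cells are disjoint. The set is then
a sequence of uncovered elements and \emph{blocks}, a block being a maximal cell
together with the cells inside it. No edge joins disjoint cells. So for a core
containing $\core D$ the generating function is
\begin{equation}\label{eq:blocks}
  \frac{1}{1-x-K},
\end{equation}
where $K$ counts the independent sets that include the cell $[1,n]$.

In $\core D$ this cell is isolated, so $K=y(\gf F-1)/(1+y)$, and
\eqref{eq:blocks} rearranges to the stated equation.

In $\core{UD}$ the other cells of a block are proper prefixes of $[1,n]$, marked
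$y$, and proper suffixes, marked $z$. The only condition is that no prefix meets
a suffix. Non-empty sets of prefixes, with $x$ marking the length of the
longest, are counted by $E(y)=xy/(1-x-xy)$. Either the longest prefix and the
longest suffix cover $[1,n]$ or a gap is left, so
\[
  K=z\Bigl(E(y)E(z)+\bigl(1+E(y)\bigr)\frac{x}{1-x}\bigl(1+E(z)\bigr)\Bigr).
\]
In $\core{UDC}$ there are no proper suffixes, and we replace $E(z)$ by $0$. In
$\core{UDRC}$ we also replace $E(y)$ by $0$. This gives the three stated values.

For $\core U$, scan a multiset of cells in steps $k=1,\dots,n$. At step $k$, open
the cells with left end $k$ and then close those with right end $k$. No two cells
are nested exactly when the oldest open cells are always closed first. No two
cross exactly when the newest are. In either case the multiset is determined by
the numbers of cells opened and closed at each step, and the same numbers are
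possible under both rules. So the series for $\core U$ and $\core D$ agree after
the substitution $y\mapsto y/(1-y)$, which is invertible.
\end{proof}

The size of a permutation is $n$ plus the total size of its weights, which gives
the enumeration.

\begin{corollary}\label{cor:six}
Let $B^+$ and $C^+$ be the generating functions of $\Avp(T,P)$ and
$\Avp(312,P^\times)$. The generating function of $\Av(T,1\oplus P)$ is
\[
\begin{array}{ll@{\qquad}ll}
  \gf F(x,B^+)     & \text{in lines 1 and 2,} &
  \gf Y(x,B^+)     & \text{in line 3,}\\[2pt]
  \gf G(x,B^+,B^+) & \text{in line 4,} &
  \gf G(x,C^+,B^+) & \text{in line 5,}\\[2pt]
  \gf W(x,C^+,B^+) & \text{in line 6.}
\end{array}
\]
\end{corollary}

These are the formulas of \citet{BNU}. Their $\gf G$ and $\gf W$ are ours with
$z$ replaced by $yz$, and their equation for $\gf F$ becomes ours on clearing the
denominator. For example, take $P=\emptyset$ in line 1 or 2. Then
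$1+B^+=\gf F(x,B^+)$, which reduces to $B^+=x+xB^++(B^+)^2$, the equation of the
large Schr\"oder numbers.

\section{Avoiding $2134$ or $2143$}\label{sec:two}

We turn to lines 7 and 8. In this section \emph{monotone} means decreasing in
line 7 and increasing in line 8, and a point is \emph{long} if its cell is. We
give each cell of an independent set the first of the following labels that
applies:
\begin{itemize}
  \item[$y$:] the cell is long;
  \item[$z$:] its column contains a long cell of the set;
  \item[$s$:] we are in line 7, and the cell is contained in a long cell of the
        set;
  \item[$t$:] all other cases.
\end{itemize}

\begin{lemma}\label{lem:two}
The $T$-regular permutations with $n$ minima are in bijection with the
independent sets of $\Gamma$ weighted by non-empty permutations, where the
weights are monotone at label $y$ and of size at least two at label $z$. The
bijection is $\SE$, except that each weight at label $z$ receives a new maximum,
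which marks the position of the long points of its column.
\end{lemma}

\begin{proof}
In line 7, pairs in different columns must be up, and pairs lying in two
quadrants must be down. For pairs in different columns, this says precisely that
the active cells are independent in $\core{DL}$ and the rows are increasing. In
line 8 the directions are exchanged, and we get $\core{UL}$ and decreasing rows.

A pair in one column lies in two quadrants exactly when both its points are long.
So the remaining condition on pairs is that the long points of each column form
a monotone sequence $\mu$. Given this, a valley is the same thing as a point of
the diagonal cell positioned between two points of $\mu$. Having no valley thus
means that each column reads $\alpha\mu\beta$, where $\alpha\beta$ is its diagonal
cell. When $\mu$ and $\alpha\beta$ are both non-empty, we record $\alpha\beta$ and
its cut by contracting $\mu$ to one point. This gives an arbitrary permutation of
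size at least two. Now apply Remark~\ref{rem:free}.
\end{proof}

\begin{theorem}\label{thm:two}
Let $T$ and $P$ be as in line 7 or 8. The map of Lemma~\ref{lem:two} is a
bijection from $\Avn(T,1\oplus P)$ to the independent sets of $\Gamma$ whose
weights are
\begin{itemize}
  \item non-empty and monotone at label $y$,
  \item in $\Avp(T,P)\setminus\{1\}$ at label $z$,
  \item in $\Avp(213,P^\times)$ at label $s$,
  \item in $\Avp(T,P)$ at label $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Again we need only decide when the quadrants of a $T$-regular permutation avoid
$T\cup P$. The members of $T$ satisfy the condition that
Table~\ref{tab:overview} imposes on $P$. Suppose that the largest entries of some
permutation are consecutive in position and form a monotone sequence $\mu$. By
that condition, an occurrence of $\pi\in T\cup P$ uses at most one point of
$\mu$, so contracting $\mu$ to a point does not affect avoidance. As $1\notin P$,
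it follows that a column avoids $T\cup P$ exactly when its diagonal cell is
inactive or has a weight avoiding $T\cup P$.

In line 8, pairs in different columns are down, so $Q_k$ is the skew-sum of its
parts in columns $k,\dots,n$. The first part is all of column $k$. The others
consist of long points and are increasing. Since no $\pi\in T\cup P$ has the form
$\gamma\ominus\iota$, the quadrant $Q_k$ avoids $T\cup P$ exactly when column $k$
does. This proves the theorem for line 8.

In line 7, the long points of $Q_k$ lie in one column, because two long cells
sharing just one element cross. If there are no such points, or they lie in
column $k$, then $Q_k$ is column $k$, and $[k,k]$ is inactive or labelled $t$
or $z$. Otherwise $[k,k]$ is inactive or labelled $s$, and $Q_k=w\oplus\mu$, where
$w$ is the possibly empty permutation in $[k,k]$ and $\mu$ is non-empty and
monotone. This avoids $T\cup P$ exactly when $w\oplus1$ does, that is, when $w$
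avoids $T^\times\cup P^\times$. Finally, $\Av(T^\times)=\Av(213)$, because
$2134^\times=213$ is contained in $r_d$.
\end{proof}

\begin{remark}
\citet{BNU} write $\core{DL}$ and $\core{UL}$ as
$\core D(B_n)\vee\core{UR}(B_{n-1})$ and $\core U(B_n)\vee\core{DR}(B_{n-1})$.
The graphs agree, since $\core L$ is $\core{UDR}$ on $B_{n-1}$ moved to the long
cells by $[i,j]\mapsto[i,j+1]$. In line 8 they call our label $t$ by the name
$s$. They express the conditions on the entries $k$ and $k-1$ by mesh patterns.
In line 7 they also exclude $\gamma\oplus\delta$ with $\delta$ decreasing of size
at least two, which our condition already does. They leave $\pi\ne1$ unstated,
but the bijection needs it: the cell $[1,2]$ of $B_2$ with weight $1$ encodes
$213$, which contains $1\oplus1$.
\end{remark}

We count the independent sets by the decompositions of \citet{BNU}, stated for
intervals.

\begin{proposition}\label{prop:two}
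With each label marked by the variable of the same name, the generating functions
$\gf H(x,y,z,s,t)$ for $\core{DL}$ and $\gf J(x,y,z,t)$ for $\core{UL}$ satisfy
\[
  \frac1{\gf H}=1-x(1+t)-\frac{x^2y(1+s)(1+z)}{1-x(1+s)(1+y)},\qquad
  \gf J=1+x(1+t)\gf J+\frac{xy(1+z)(\gf J-1)}{1-x(1+y)}.
\]
\end{proposition}

\begin{proof}
For $\core{DL}$ we use \eqref{eq:blocks}. The block with $n=1$ contributes $xt$.
For $n\ge2$, a block consists of $[1,n]$, any diagonal cells, and any cells
$[k,n]$ with $1<k<n$. Grouping cells by their left end, the element $1$
contributes $xy(1+s)$, each interior element $x(1+s)(1+y)$, and the element $n$
contributes $x(1+z)$.

For $\core{UL}$ and $n\ge1$, the sets with no long cell in row 1 contribute
$x(1+t)\gf J$. Any other set has exactly one, say $[1,j]$. Its other cells with
left end less than $j$ are chosen freely among $[1,1]$ and the $[k,j]$ with
$1<k<j$. So the elements $1,\dots,j-1$ contribute $xy(1+t)/(1-x(1+y))$. The
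remaining cells form an arbitrary independent set on $[j,n]$, in which the
isolated cell $[j,j]$, if present, is labelled $z$ instead of $t$. They
contribute $(\gf J-1)(1+z)/(1+t)$.
\end{proof}

A weight at label $z$ has one point more than its cell, so we obtain the
following.

\begin{corollary}\label{cor:two}
Let $B^+$ and $C^+$ be the generating functions of $\Avp(T,P)$ and
$\Avp(213,P^\times)$. In lines 7 and 8, the generating function of
$\Av(T,1\oplus P)$ is, respectively,
\[
  \gf H\Bigl(x,\frac{x}{1-x},\frac{B^+-x}{x},C^+,B^+\Bigr)
  \qquad\text{and}\qquad
  \gf J\Bigl(x,\frac{x}{1-x},\frac{B^+-x}{x},B^+\Bigr).
\]
\end{corollary}

These formulas also hold if $1\in P$. In that case $B^+=0$ and both reduce to
$1/(1-x)$, which counts $\Av(12)$.

\section{Unbalanced Wilf-equivalence}\label{sec:wilf}

Two classes are \emph{Wilf-equivalent} if they have the same generating function.
The next two results are Theorems 11.1 and 11.2 of \citet{BNU}, and we follow
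their reductions. For the second, we find a common equation instead of solving
for the two series.

\begin{theorem}
$\Av(2413,2134,1234)$ is Wilf-equivalent to $\Av(2413,2134,1324,12534)$.
\end{theorem}

\begin{proof}
These are line 7 with $P=\{123\}$ and $P=\{213,1423\}$. Both have $C^+=x/(1-x)$,
so it suffices to compare the classes $\Av(T,P)$, which are $\Av(2413,123)$ and
$\Av(213,1423)$. Reflections take these to $\Av(3142,123)$ and $\Av(132,3124)$,
which are line 4 with $P=\{12\}$ and line 5 with $P=\{21\}$. Both are counted by
$\gf G(x,\frac{x}{1-x},\frac{x}{1-x})$.
\end{proof}

\begin{theorem}\label{thm:wilf}
$\Av(2413,2134)$ is Wilf-equivalent to $\Av(2314,3124,13524,12435)$.
\end{theorem}

\begin{proof}
Let $c=1+xc^2$ be the Catalan series, which counts $\Av(213)$. Then $1-xc=c^{-1}$
and $1-x-xc=c^{-2}$. Put $u=x+x^2c^3$. We show that both generating functions
satisfy
\begin{equation}\label{eq:wilf}
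  A=1+xA+uA(A-1),
\end{equation}
which determines $A$ because $u(0)=0$.

For the first class, line 7 with $P=\emptyset$ gives $1/A=1-xA-x^2c^3(A-1)$, and
this is \eqref{eq:wilf}. The second class is line 1 with $P=\{2413,1324\}$, so
$A-1=xBA+(B-1)(A-1)^2$, where $B$ counts $\Av(r_u,c_u,r_d,1324)$. The inverse of
this last class is line 4 with $P=\{213\}$, so $B=\gf G(x,c-1,c-1)=1/(1-u)$.
Multiplying the equation for $A$ by $1-u$ gives \eqref{eq:wilf}.
\end{proof}

\section{Conclusion}

\paragraph*{Arbitrary sets of patterns.}
Lemmas~\ref{lem:quadrant}, \ref{lem:six} and~\ref{lem:two} assume nothing about
$P$. For every $P$, they identify $\Av(T,1\oplus P)$ with those weighted
independent sets whose quadrants avoid $T\cup P$. The conditions in
Table~\ref{tab:overview} serve only to turn this into a separate requirement on
each weight.

\paragraph*{A bijective proof.}
\citet{BNU} ask for a bijection proving Theorem~\ref{thm:wilf} from the cores. We
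have not given one. A possible route is to interpret Equation~\eqref{eq:wilf}
directly in each of the two classes.

\begin{thebibliography}{99}

\bibitem[Albert et~al.(2014)]{AAV}
M.~H. Albert, M.~D. Atkinson, and V.~Vatter.
Inflations of geometric grid classes: three case studies.
\emph{Australas. J. Combin.}, 58, 2014. arXiv:1209.0425.

\bibitem[Atkinson and Stitt(2002)]{AS}
M.~D. Atkinson and T.~Stitt.
Restricted permutations and the wreath product.
\emph{Discrete Math.}, 259:19--36, 2002.

\bibitem[Bean et~al.(2015)]{BTU}
C.~Bean, M.~Tannock, and H.~Ulfarsson.
Pattern avoiding permutations and independent sets in graphs.
arXiv:1512.08155, 2015.

\bibitem[Bean et~al.(2021)]{BNU}
C.~Bean, \'E.~Nadeau, and H.~Ulfarsson.
Enumeration of permutation classes and weighted labelled independent sets.
\emph{Discrete Math. Theor. Comput. Sci.}, 22(2), \#2, 2021. arXiv:1912.07503.

\bibitem[Flajolet and Noy(1999)]{FN}
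P.~Flajolet and M.~Noy.
Analytic combinatorics of non-crossing configurations.
\emph{Discrete Math.}, 204:203--229, 1999.

\bibitem[Gil et~al.(2026)]{GLW}
J.~B. Gil, O.~A. Lopez, and M.~D. Weiner.
On separable permutations and three other pairs in the Schr\"oder class.
arXiv:2603.25528, 2026.

\bibitem[Kremer(2000)]{Kremer}
D.~Kremer.
Permutations with forbidden subsequences and a generalized Schr\"oder number.
\emph{Discrete Math.}, 218:121--130, 2000.

\bibitem[Le(2005)]{Le}
I.~Le.
Wilf classes of pairs of permutations of length 4.
\emph{Electron. J. Combin.}, 12:R25, 2005.

\bibitem[Simion and Schmidt(1985)]{SS}
R.~Simion and F.~W. Schmidt.
Restricted permutations.
\emph{European J. Combin.}, 6:383--406, 1985.

\bibitem[West(1995)]{West}
J.~West.
Generating trees and the Catalan and Schr\"oder numbers.
\emph{Discrete Math.}, 146:247--262, 1995.

\end{thebibliography}

\end{document}
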